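\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Y}{{\rm Y}}
\newcommand{\g}{\mathfrak g}
\newcommand{\oa}{\mathfrak o}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bg}{\mathbf g}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
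\newcommand{\vp}{\varphi}

\begin{document}

\title{\Large\bf The tensor category of the super-Yangian of type $D(n,m)$\\ as a centralizer of spinor modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the tensor category generated by the integral finite-dimensional irreducible representations of the Yangian of $\osp_{2n|2m}$, where $n\geqslant2$ and $n\ne m+1$. We prove that it is equivalent to a full tensor subcategory of representations of the ordinary Yangian of $\oa_{2N}$ with $N=\max(n,m+1)$. The irreducible objects of this subcategory are the modules whose tensor products with a periodic family of half-spin modules are irreducible. In particular, the Yangians of $\osp_{2n|2m}$ and $\osp_{2m+2|2n-2}$ have equivalent categories. The proof uses odd reflections performed at a single value of the spectral parameter.
\end{abstract}

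\section{Introduction}

The finite-dimensional irreducible representations of the Yangians of type $D(n,m)$ are now classified. Molev \cite{M2} found necessary conditions on the highest weight and conjectured their sufficiency, which was proved by Huang and Lu \cite{HuL}. The classification does not describe the tensor products of these representations. Our goal is to show that their structure is that of an explicit family of modules over an ordinary orthogonal Yangian.

Fix integers $m\geqslant1$ and $n\geqslant m+2$. As $m$ and $n$ vary, the Lie superalgebras
\begin{equation}\label{two}
\osp_{2n|2m}\qquad\text{and}\qquad\osp_{2m+2|2n-2}
\end{equation}
exhaust the members of the series $D$ with nondegenerate Killing form. We work with \emph{integral} irreducible representations, defined in Sec.~\ref{s:yang}. All finite-dimensional irreducible representations are tensor products of their shifts (Corollary~\ref{c:all}). Let $\Cc(\g)$ be the category \emph{generated} by the integral finite-dimensional irreducible $\Y(\g)$-modules. By this we mean the full subcategory of subquotients of finite direct sums of their tensor products. The category $\Cc(\oa_{2n})$ contains the half-spin modules $S_\pm(a)$ with $a\in\ZZ$.

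\begin{mthm}
Let $\Zc_{n,m}\subset\Cc(\oa_{2n})$ be generated by the irreducible modules $L$ such that
\begin{equation}\label{comm}
L\ot S_\pm(a)\ \text{ is irreducible for all }\ a\equiv0,-1,\dots,1-m\pmod{n-1}.
\end{equation}
There are equivalences of tensor categories
\[
\Cc(\osp_{2n|2m})\simeq\Zc_{n,m}\simeq\Cc(\osp_{2m+2|2n-2}).
\]
Their composition preserves dimensions. Every irreducible object of $\Zc_{n,m}$ satisfies \eqref{comm}.
\end{mthm}

Thus submodule lattices, spaces of intertwiners and composition multiplicities of tensor products are the same for the three Yangians. In particular, the multiplicities are given by Nakajima's algorithm \cite{Nak} in type $D_n$. We make no claim about $\osp_{2m+2|2m}$, or about extensions which lie outside $\Cc(\g)$.

Super duality for quantum affine algebras \cite{KL} compares polynomial modules of type $A$ after passing to infinite rank. Here the rank is fixed and all irreducible modules are covered. Isomorphisms of Grothendieck rings for ordinary quantum affine algebras of different types were constructed in \cite{KKO,FHOO}. We follow \cite{FHOO,KKOP3} in using braid moves on infinite words. The pair \eqref{two} also occurs in the correspondence of Xu and Zhang \cite{XZ} for twisted quantum affine superalgebras. A small-rank precursor of Lemma~\ref{l:quiver} is the use of $\mathfrak{sl}_2$ configurations for $\mathfrak{sl}_{2|1}$ in \cite{D21}.

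In Sec.~\ref{s:res} we describe tensor products by residue pairings. For a single irreducible module such descriptions are due to Negu\c t \cite{Ne}; see also \cite{GTL,NW}. The way in which we interleave several highest weights is modelled on \cite{W}. The main tool is Proposition~\ref{p:mut}, a local version of the odd reflections of \cite{M1,Lu} which respects tensor products. On characters it takes the form of the mutation rule of \cite{DWZ}. We construct the functor in Sec.~\ref{s:fun} and find its image in Sec.~\ref{s:im}.

\section{Definitions and preliminaries}

\subsection{Yangians and their quivers}\label{s:yang}

Set $\ka=n-m-1$. To $\g=\oa_{2n}$, $\osp_{2n|2m}$ and $\osp_{2m+2|2n-2}$ assign the respective sign sequences
\[
(+^n),\qquad(+^\ka,(-,+)^m,+),\qquad(+^\ka,(-,+)^m,-).
\]
The positions whose sign equals the last sign are even, and the others are odd. Take orthogonal vectors $\eta_1,\dots,\eta_r$ whose squares are these signs. The simple roots are $\al_i=\eta_i-\eta_{i+1}$ for $i<r$ and $\al_r=\eta_{r-1}+\eta_r$. Each of them is even or isotropic.

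We use the $RTT$ presentation of $\Y(\g)$ with the coproduct $t_{ij}(u)\mapsto\sum_kt_{ik}(u)\ot t_{kj}(u)$, as in \cite{M2}. Let $T(u)=F(u)H(u)E(u)$ be the Gauss decomposition. By \cite[Sec.~6]{FT}, the Yangian is generated by the coefficients of series $e_i(u)$ and $f_i(u)$, which are shifted entries of $E$ and $F$, and commuting series $h_i(u)$, which are shifted ratios of entries of $H$. For a polynomial $p$ write $f_i(p)=\oint p(z)f_i(z)\,dz$ and define $e_i(p)$ likewise. All integrals include the factor $1/2\pi\sqrt{-1}$. After rescaling $u$ and the generators, we have
\begin{equation}\label{rel}
[e_i(p),f_j(q)]=\delta_{ij}\oint p(z)q(z)h_i(z)\,dz,\qquad
h_i(u)f_j(p)=f_j\big(\vp_{ij}(u-z)p(z)\big)h_i(u),
\end{equation}
where $\vp_{ij}(u)=(u-(\al_i,\al_j))/(u+(\al_i,\al_j))$. The second relation holds for $e_j$ with $\vp_{ij}^{-1}$ in place of $\vp_{ij}$. Hence the Yangian is spanned by products in the order $f,h,e$.

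As in \cite{HL}, form the quiver with vertices $(i,a)$, $a\in\CC$, and arrows
\[
(i,a)\to(j,a+(\al_i,\al_j))\qquad\text{whenever }(\al_i,\al_j)\ne0.
\]
For any quiver, let $b(v,w)$ be the number of arrows $v\to w$ minus the number of arrows $w\to v$, and set $y_w=\prod_vx_v^{b(v,w)}$. We read a Laurent monomial $g=\prod x_v^{g_v}$ as the tuple of functions $g_i(u)=\prod_a(u+a)^{g_{(i,a)}}$. If all $g_i(u)$ have degree zero, there is an irreducible highest weight module $L(g)$ with these eigenvalues of the $h_i(u)$. Every finite-dimensional irreducible module has this form. The $q$-character $\chi$ is the sum of the joint generalized eigenvalues of the $h_i(u)$, counted with multiplicities.

The components of the quiver are translates of one of them, which we fix and denote by $Q_\g$. We call $L(g)$ \emph{integral} if $g$ is supported on $Q_\g$. We will see that the $y_v$ form part of a basis of the group of monomials. We can therefore fix a homomorphism $g\mapsto|g|\in\ZZ/2$ such that $|y_{(i,a)}|$ is the parity of $\al_i$. The highest vector of $L(g)$ is given the parity $|g|$.

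\subsection{Infinite words}\label{s:words}

The nodes $1,\dots,n$ of the diagram $D_n$ correspond to the roots $\ve_i-\ve_{i+1}$ and $\ve_{n-1}+\ve_n$. Let $W=(i_p)_{p\in\ZZ}$ be a word in the nodes, with each node occurring infinitely often in both directions. Write $p^-$ and $p^+$ for the previous and the next occurrence of $i_p$.

The vertices of the quiver $Q(W)$ of \cite{BFZ} are the \emph{chambers} $(p,p^+)$. The chambers belonging to one node form a \emph{row}. The arrows are $(p^-,p)\to(p,p^+)$, and $(q,q^+)\to(p,p^+)$ when $p<q<p^+<q^+$ and $i_p,i_q$ are adjacent. With $Y_p=x_{(p,p^+)}/x_{(p^-,p)}$ we get
\begin{equation}\label{y}
y_{(p,p^+)}=Y_p^{-1}Y_{p^+}^{-1}\prod_{p<q<p^+,\ i_q\sim i_p}Y_q .
\end{equation}
A monomial is \emph{balanced} if it has degree zero on each row, that is, if it equals $\prod Y_p^{c_p}$. Put $\wt\prod Y_p^{c_p}=\sum c_p\be_p$. Here $\be_p$ is the image of the $i_p$-th simple root under $w_{p-1}$, where the Weyl group elements $w_p$ satisfy $w_p=w_{p-1}s_{i_p}$ and equal $1$ at $p=0$.

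We will use three elementary properties.

(W1) In a nonempty product of the $y_v$, the first and the last endpoint of the chambers involved have negative exponents. So if a sum $\sum_{d\geqslant0}r_d\,gy^d$ with $r_0=1$ and $r_d\geqslant0$ involves only the $Y_p$ from an interval, then all chambers which occur have both ends in that interval.

(W2) Choose the first occurrence of each node to the right of $0$. These $n$ elements $Y_p$, all the $y_v$, and one $x_v$ from each row form a basis of the monomials. Indeed, \eqref{y} is unitriangular if we solve first to the right and then to the left. The $Y_p$ from an interval containing the chosen letters generate a subgroup spanned by part of this basis.

(W3) A commutation move leaves the quiver unchanged. A braid move $iji\to jij$ is the mutation at the chamber between the two letters $i$. The substitutions \eqref{exch} and \eqref{gprime} below affect only these three letters, and take the form
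\begin{align*}
(Y_1',Y_2',Y_3')&=(Y_3+Y_2/Y_1,\ Y_1Y_3,\ Y_2/Y_1'),\\
(c_1',c_2',c_3')&=(c_2+c_3-c,\ c,\ c_1+c_2-c),\qquad c=\min(c_1,c_3).
\end{align*}
The second formula is Lusztig's rule, and it preserves $\wt$.

Introduce the words
\[
C=1\,2\cdots n,\qquad B=C\,(n-2)(n-3)\cdots\ka,\qquad U=\big((\ka+1)\cdots n\big)^m .
\]
Let $R$ be the root subsystem of type $D_{m+1}$ in the coordinates $\ve_{\ka+1},\dots,\ve_n$. Then $U$ is a reduced word for its longest element. The word $B$ acts by $\ve_1\mapsto\ve_2\mapsto\dots\mapsto\ve_\ka\mapsto-\ve_1$ and $\ve_n\mapsto-\ve_n$, and it fixes the other $\ve_j$. Since $\ka(n+m)+m(m+1)=n(n-1)$, it follows that
\begin{equation}\label{three}
C^{n-1},\qquad B^\ka U,\qquad UB^\ka
\end{equation}
are reduced words for the longest element of type $D_n$.

\begin{lem}\label{l:quiver}
We have $Q_{\oa_{2n}}\cong Q(C^\infty)$, and $Q_\g\cong Q(B^\infty)$ for both superalgebras \eqref{two}. For a balanced monomial $g$ on $Q(B^\infty)$, all $g_i(u)$ have degree zero if and only if $(\wt g,\ve_j)=0$ for $\ka<j<n$ in the first case, and for $\ka<j\leqslant n$ in the second.
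\end{lem}

\begin{proof}
The positive products $(\al_i,\al_j)$ give $n$ oriented lines in $Q_\g$. There is one for each even node outside the fork, one for each pair of odd nodes around an interior minus sign, and two for the fork. If the fork is odd, its two nodes alternate along each of the last two lines. The negative products join adjacent lines by backward zigzags. These use the second node of an odd pair towards the fork, and its first node in the other direction.

This is also the description of $Q(C^\infty)$ and $Q(B^\infty)$. For $\ka\leqslant i\leqslant n-2$, the chamber between the two letters $i$ in a copy of $B$ belongs to the second node of the pair. In the first copy these letters have roots $\ve_1-\ve_{i+1}$ and $\ve_1+\ve_{i+1}$. As $B$ fixes $\ve_{i+1}$, the degree at that node is $-(\wt g,\ve_{i+1})$. The fork letters have roots $\ve_1\mp\ve_n$, and $B$ negates $\ve_n$. So the degrees at the nodes of an odd fork are $\pm(\wt g,\ve_n)$.
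\end{proof}

\subsection{Representations of the orthogonal Yangian}\label{s:known}

The $q$-characters of the Yangian and of the quantum loop algebra agree \cite{GTL}, so we may use the following known results. The irreducible objects of $\Cc(\oa_{2n})$ are the modules $L(\prod Y_p^{c_p})$ with $c_p\geqslant0$. Each is a subquotient of the corresponding tensor product of the fundamental modules $V_p=L(Y_p)$. Write $V_i(a)$ for the fundamental module of the letter $i$ in the $a$-th copy of $C$, where the first copy starts at $p=1$. The modules with $i=n-1,n$ are $S_\pm(a)$. Divide $C^\infty$ into \emph{periods} $C^{n-1}$, with period $0$ starting at $p=1$.

(F1) If the $c_p$ are supported in the periods $t,\dots,t'$, then the $q$-character involves only the periods $t-1,\dots,t'$. Indeed, by \cite{FM} all its monomials lie between the highest and the lowest one, and the lowest one is supported one period earlier. Now apply (W1). This also holds for $D_{m+1}$ and the word $U^\infty$.

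(F2) There are integers $\dd(L,N)\geqslant0$ for irreducible $L,N$ with the following properties \cite{KKOP1,KKOP2}; see also \cite{FO}.
\begin{itemize}
\item If $N\ot N$ is irreducible, as it is for fundamental $N$, then $\dd(L,N)=0$ if and only if $L\ot N$ is irreducible.
\item If $N$ is a subquotient of $\bigotimes N_i$, then $\dd(L,N)\leqslant\sum\dd(L,N_i)$.
\item Let $V_p^{(t)}$ be the iterated dual of $V_p$ which lies $t$ periods later. It is fundamental with root $(-1)^t\be_p$, and
\begin{equation}\label{alt}
\sum_{t\in\ZZ}(-1)^t\,\dd\big(L(g),V_p^{(t)}\big)=-(\wt g,\be_p).
\end{equation}
\end{itemize}

(F3) For $i\leqslant n-2$, the module $V_i(a)$ is a subquotient of a product of two half-spin modules with parameters $a$ and $a+i-n+1$; see \cite{CP}.

Call $V_p$ an \emph{$R$-module} if $\be_p\in R$. Let $A\subset\ZZ$ be the set of the integers $a$ in \eqref{comm}. The word $C$ acts by $\ve_1\mapsto\dots\mapsto\ve_{n-1}\mapsto-\ve_1$ and $\ve_n\mapsto-\ve_n$. Hence the $R$-modules are the $S_\pm(a)$ with $a\in A$ and the $V_i(a)$ with $i\leqslant n-2$ and $a,a+i\in A$. By (F2) and (F3),
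\begin{equation}\label{commR}
L\text{ satisfies \eqref{comm}}\iff\dd(L,V)=0\text{ for all $R$-modules }V.
\end{equation}

\section{Residue pairings and odd reflections}\label{s:res}

\subsection{The category attached to a quiver}

Let $Q$ be a locally finite quiver without loops or $2$-cycles. Let $\Ga$ be a free abelian group with a homomorphism $\ga\mapsto\prod x_v^{\ga_v}$ to the monomials, and with a basis containing lifts of all $y_v$. Usually $\Ga$ is the group of monomials itself. Fix a set of \emph{labels}, each with a \emph{weight} in $\Ga$. The weight of a vertex $v$ is $y_v$.

A \emph{datum} consists of a parity homomorphism $|\cdot|:\Ga\to\ZZ/2$ and meromorphic germs at the origin
\[
\vp_{vw}(z,z')=(z-z')^{b(v,w)}\cdot\text{unit},\qquad\vp_{v\ga}(z)=z^{\ga_v}\cdot\text{unit}.
\]
We require that $\vp_{v\ga}$ is multiplicative in $\ga$ and that
\[
\vp_{v,y_w}(z)=\vp_{vw}(z,0),\qquad\vp_{vw}(z,z')\vp_{wv}(z',z)=1,\qquad\vp_{vv}(0,0)=-(-1)^{|y_v|}.
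\]

Let $\bg=g_1\dots g_l$ be a string of labels. A \emph{stack} $\si$ over $\bg$ is a finite sequence of vertices and labels whose labels, read from top to bottom, form $\bg$. Its weight is the product of the weights of its entries. Each vertex entry $p$ carries a variable $z_p$. Let $M(\bg)$ be spanned by the expressions $f[\si]$, where $f$ is a holomorphic germ in these variables, and put $M^\vee(\bg)=M(g_l\dots g_1)$.

Take stacks $\si$ and $\tau$ from these two spaces. A \emph{matching} is a bijection of their entries which preserves vertices and matches each $g_i$ with its copy. Write $q\prec p$ if $q$ is below $p$ in both stacks. Two labels are never comparable. A matching is \emph{allowed} if for every vertex entry $p$ there is a label $q\prec p$. In that case $q\prec p$ forces $p$ to be a vertex. Set
\begin{equation}\label{pair}
\langle f[\si],f'[\tau]\rangle=\sum_{\text{allowed matchings}}\pm\oint ff'\prod_{q\prec p}\vp_{pq}(z_p,z_q)\prod_pdz_p .
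\end{equation}
For a label $q$ the factor means $\vp_{pq}(z_p)$. The sign is the product of $(-1)^{|p||q|}$ over the incomparable pairs. The integral is over a small torus with $|z_q|<|z_p|$ whenever $q\prec p$. The definition is symmetric in $\si$ and $\tau$. Let $T(\bg)$ and $T^\vee(\bg)$ be the quotients by the radicals.

Scaling the torus shows that germs of sufficiently high order lie in the radical. So the weight spaces of $T(\bg)$ are finite-dimensional. Putting a vertex on top of a stack preserves the radical, because integrating over its variable first expresses the new pairing through the old one. The same holds for a label, since a label on top of $\si$ can be deleted from \eqref{pair} up to a sign determined by the weight. We thus get the following operators on $T(\bg)$:
\begin{itemize}
\item the \emph{Cartan operators}, generated by the weight projections and by multiplication by the power sums of the variables belonging to each vertex;
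\item the operators $f_v(h)$ which put $v$ on top with a germ $h(z)$;
\item the adjoints of the operators $f_v(h)$ on $T^\vee(\bg)$.
\end{itemize}

Suppose that all $T(\bg)$ are finite-dimensional. Let $\Tc$ be the category of subquotients of their finite direct sums, regarded as modules over these operators. For a submodule $S\subset\bigoplus_iT(\bg_i)$ and a label $g$, let $gS\subset\bigoplus_iT(g\bg_i)$ be the submodule generated by putting $g$ on top of $S$. Define $Sg\subset\bigoplus_iT(\bg_ig)$ by applying the same operation to $S^\perp$ and taking the annihilator.

A \emph{strict equivalence} is an equivalence $F:\Tc\to\Tc'$, together with a bijection of labels and isomorphisms $FT(\bg)\cong T'(\bg)$, under which
\[
F(gS)=gF(S)\qquad\text{and}\qquad F(Sg)=F(S)g .
\]
Morphisms are determined by their graphs. Hence $F$ is determined by its effect on submodules of the direct sums.

\begin{lem}\label{l:unit}
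Any two data on $\Ga$ give the same graded dimensions and strictly equivalent categories. If the data agree on a subgroup $\Ga_0$ spanned by part of the basis, the equivalence can be chosen to be the identity on stacks whose entries have weights in $\Ga_0$.
\end{lem}

\begin{proof}
By a \emph{rescaling} we mean multiplication of each $f[\si]$ by
\[
\prod_pc_p(z_p)\prod_{p\text{ above }q}c_{pq}(z_p,z_q).
\]
Here all factors are units, labels have the variable $0$, and $c_{pq}(z,0)$ is multiplicative in the weight of $q$. The coefficients in $z$ of $\prod_qc_{pq}(z,z_q)$ are then Cartan operators, given by the same formulas for all strings. So a rescaling of $M$ or $M^\vee$ changes neither the algebra of operators on a finite direct sum nor the operations $gS$ and $Sg$.

The sign in \eqref{pair} is the product of $(-1)^{|p||q|}$ over all pairs, times the same product over the comparable pairs. We can therefore absorb it into a rescaling and into $\vp$, and assume that both parities are trivial.

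Let $X$ be the ratio of the two data. Put $\zeta_{vv}=(1+X_{vv})/2$. For each pair $v\ne w$ put $\zeta_{vw}=X_{vw}$ and $\zeta_{wv}=1$, in either order. For the remaining basis elements $\ga,\ga'$ put $\zeta_{v\ga}=X_{v\ga}$ and $\zeta_{\ga v}=\zeta_{\ga\ga'}=1$. Extend $\zeta$ to labels multiplicatively in both arguments. Then $X_{pq}(z,z')=\zeta_{pq}(z,z')/\zeta_{qp}(z',z)$ whenever $p$ is a vertex. Rescale $M$ by $c_{pq}=\zeta_{pq}$ and $M^\vee$ by $c_{pq}=\zeta_{qp}^{-1}$. A comparable pair acquires the factor $X_{pq}$, and an incomparable pair acquires the factor $1$. The last assertion is clear from the construction.
\end{proof}

For any $Q$ and any monomial $g$, let $\chi_Q(g)$ be the character of $T(g)$. It does not depend on the datum, as we see by taking $\Ga$ free on the vertices and $g$. The \emph{support} of $T(\bg)$ is the set of vertices which occur in stacks outside the radical.

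\begin{lem}\label{l:local}
{\rm(i)} Suppose that all $T(\bg)$ are supported in $\Sigma$. Let $\widetilde Q$ contain $\Sigma$ as a full subquiver, with labels having the same exponents on $\Sigma$. Suppose that each other vertex of $\widetilde Q$ satisfies one of two conditions:
\begin{itemize}
\item it has the same exponents, and the same arrows to and from $\Sigma$, as a vertex of $Q\setminus\Sigma$;
\item it has no such arrows, and its exponents are nonnegative.
\end{itemize}
Then the modules for $\widetilde Q$ are also supported in $\Sigma$. The same statement holds for a single $T(g)$.

{\rm(ii)} Let $\Sigma_i$ consist of the support of $T(g_i)$, its neighbours, and the vertices occurring in $g_i$. If $\Sigma_1\cap\Sigma_2=\varnothing$, then $\chi_Q(g_1g_2)=\chi_Q(g_1)\chi_Q(g_2)$.
\end{lem}

\begin{proof}
(i) The radical is stable under putting entries on top. So it suffices to consider stacks whose only vertex outside $\Sigma$ is the top entry. Under the first condition the weight space vanishes by comparison with $Q$. Under the second, the integrand is holomorphic in the top variable.

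(ii) Choose the trivial parity and $\vp_{vw}=1$ for distinct nonadjacent vertices. If the vertices of a stack split into two disjoint sets with no arrows between them, then \eqref{pair} factors through the tensor product of the two pairings, and the ranks multiply. This applies to stacks in the union of the two supports, and also to stacks with one further vertex. The latter lie in the radical, and we conclude as in (i).
\end{proof}

\subsection{Tensor products of Yangian modules}

For $v=(i,a)$ and $w=(j,a')$ put $\vp_{vw}(z,z')=\vp_{ij}(z-z'-a+a')$ and $\vp_{v\ga}(z)=\ga_i(z-a)$. With the parity of Sec.~\ref{s:yang}, this is a datum.

\begin{prop}\label{p:real}
We have $\chi(L(g))=\chi_Q(g)$. If the labels are the highest weights of the irreducible objects of $\Cc(\g)$, then $\Tc=\Cc(\g)$. Moreover,
\[
T(g_1\dots g_l)=L(g_1)\ot\dots\ot L(g_l),\qquad gS=L(g)\ot S,\qquad Sg=S\ot L(g).
\]
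\end{prop}

\begin{proof}
Use subscripts for the two tensor factors, and let $E_1F_2=F'H'E'$ be the Gauss decomposition. Then
\[
\Delta F=F_1H_1F'H_1^{-1},\qquad\Delta H=H_1H'H_2,\qquad\Delta E=H_2^{-1}E'H_2E_2 .
\]
In the entries of $E'-1$ and $H'-1$ the first tensor factor has positive weight. In those of $F'-1$ and $H'-1$ the second has negative weight. Let $\xi$ and $\xi^*$ be the highest vector and covector of $L$. It follows that $e_i$ and $h_i$ act on $\xi\ot N$ as $1\ot e_i$ and $h_i\ot h_i$. Likewise, $f_i$ and $h_i$ act on $N^*\ot\xi^*$ from the right as $f_i\ot1$ and $h_i\ot h_i$. These subspaces generate $L\ot N$ and $(N\ot L)^*$.

Consider stacks of nodes and labels with polynomial coefficients. Read $\si$ from the bottom, starting with the trivial module, and apply $f_i(p)$ for a node and $\xi\ot\cdot$ for a label. The resulting vectors span the tensor product. Similarly, the stacks $\tau$ span its dual if we use $e_i(p)$ and $\cdot\ot\xi^*$.

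Compute the pairing by removing the top entry of $\tau$. A label is simply deleted from both stacks. An operator $e_i$ cancels one $f_i$ by \eqref{rel} and contributes the factors $\vp$ of all remaining entries below it in $\si$. The contribution is zero if no label remains below it. This gives \eqref{pair} with the functions $\vp_{ij}$ and $g_i(u)$, on a large torus.

Now shrink the contours to the poles, starting with the innermost one. By the Chinese remainder theorem the pairing becomes an orthogonal sum over the positions of the variables. Its summands are the local pairings \eqref{pair}, and they are the generalized eigenspaces of the $h_i(u)$. This proves the formulas for $T(\bg)$ and $\chi$. For a single label, finite-dimensionality was not used.

On a finite direct sum, the operators $f_v(h)$ and their adjoints are the $f_i(p)$ and $e_i(p)$ for suitable polynomials. The logarithms of the unipotent parts of the $h_i(u)$ give the sums $\sum_wb(v,w)P_w$, where $P_w$ is a power sum of fixed degree at $w$. These determine the $P_w$, because the $y_w$ are independent. So the two operator algebras coincide. The formulas for $gS$ and $Sg$ follow from the generation statements above.
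\end{proof}

\subsection{Local odd reflections}

Let $k$ be a vertex with $|b(k,v)|\leqslant1$ for all $v$. The mutated quiver $Q'$ is obtained by adding an arrow $v\to w$ for each path $v\to k\to w$, reversing the arrows at $k$, and cancelling $2$-cycles. Put $x_v'=x_v$ for $v\ne k$ and
\begin{equation}\label{exch}
x_kx_k'=\prod_{v\to k}x_v+\prod_{k\to v}x_v .
\end{equation}
For a monomial $g$, put $\ell_\pm=\max(\pm g_k,0)$ and define $g'$ by
\begin{equation}\label{gprime}
g'_k=-g_k,\qquad g'_v=g_v+\ell_+\ \text{ if }v\to k,\qquad g'_v=g_v-\ell_-\ \text{ if }k\to v,
\end{equation}
and $g'_v=g_v$ otherwise.

\begin{prop}\label{p:mut}
{\rm(i)} If one of $\chi_Q(g)$ and $\chi_{Q'}(g')$ is finite, then they are equal under \eqref{exch}.

{\rm(ii)} Suppose that both quivers carry data on their groups of monomials, and that all $T(\bg)$ for $Q$ are finite-dimensional. Then the same holds for $Q'$, and $g\mapsto g'$ extends to a strict equivalence.

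{\rm(iii)} Suppose also that $\Ga_0$ is spanned by a common part of the two bases not containing $y_k^{\pm1}$, that $\ga_k=0$ on $\Ga_0$, and that the data agree on $\Ga_0$. Then the equivalence can be chosen to be the identity on stacks with entries in $\Ga_0$.
\end{prop}

\begin{proof}
\emph{Step 1. A convenient datum.} Adjoin a new label $s$ and put $\widehat\Ga=\Ga\times\langle s\rangle$. Lift the weight $\ga$ of each vertex and of each old label to $\ga s^{\max(-\ga_k,0)}$. For $\ga s^\ell\in\widehat\Ga$ put $\ell_-=\ell$ and $\ell_+=\ell+\ga_k$.

To each entry $p$ other than $k$ we attach $n_p$ elementary factors $(u-b)/(u-a)$. An entry whose original weight is $\ga$ has $|\ga_k|$ factors, with
\[
(a,b)=(z_p,1)\ \text{ if }\ga_k<0,\qquad(a,b)=(-1,z_p)\ \text{ if }\ga_k>0 .
\]
Here $z_p=0$ for labels. The label $s$ has one factor, with $(a,b)=(-1,1)$. Choose a datum on $\widehat\Ga$ in which $k$ is odd, $\vp_{kk}=1$, and $\vp_{kp}(u,z_p)$ is the product of the factors of $p$. This is possible because at $z_p=0$ the product equals $((u-1)/u)^{\ell_-}(u/(u+1))^{\ell_+}$. Keep the old datum on the pairs of old basis elements which do not involve $k$.

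\emph{Step 2. Integrating out $k$.} Fix stacks $\si,\tau$ without the vertex $k$ and an allowed matching. Temporarily give the labels independent variables, and let $\Oc$ be the ring of germs. Number the elementary factors along $\si$ from the bottom. Let $\Phi_j$ be the product of the first $j$ factors and $\Phi$ the product of all of them. The module
\[
A_\si=\Big(\sum_j\Oc[u]\Phi_j\Big)\Big/\Oc[u]
\]
has the basis $\omega_j=\Phi_{j-1}/(u-a_j)$, because $\Phi_j-\Phi_{j-1}=(a_j-b_j)\omega_j$ and $a_j-b_j$ is a unit. We represent its elements by functions which vanish at infinity. By B\'ezout's identity, it is enough to sum over the levels $j$ which lie between entries.

A vertex $k$ inserted at level $j$ with a polynomial $h$ defines the element $h\Phi_j\in A_\si$. If it is matched with an element $\tilde\omega\in A_\tau$, then the integral over its variable is the sum of the residues of $h\Phi_j\tilde\omega/\Phi$ at the points $a_i$ near $0$. Indeed, poles at the $a_i$ come only from entries below it in both stacks, and poles at the $b_i$ only from entries above it in both. If the insertion is not allowed, no entry is below it in both stacks, and the sum is zero. The result can have a pole at $z_p=z_q$ only for comparable $p,q$. So the variables of the labels can be returned to $0$.

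Several insertions give a determinant. Thus \eqref{pair} factors through $\bigoplus_\si\Lambda(A_\si)$, where we put the exterior algebra on top of $\si$ and use the sign rule. Define the \emph{extended pairing} by summing the residues at all the points $a_i$, including $-1$. On the resulting space $\widehat T(\bg)$, the operator $f_k(h)$ is exterior multiplication by $h\Phi$ for a polynomial $h$. The power sums at $k$ are the derivations induced by the powers of $u$.

There is an orthogonal decomposition $A_\si=A_\si^0\oplus A^\infty$ according to the position of the poles. Here $A^\infty$ consists of all principal parts at $-1$ of order at most $\ell_+$, where $\ell_+$ refers to the total weight. Its pairing is perfect, and its Gram matrix consists of Cartan operators independent of the string. Hence, weight by weight,
\begin{equation}\label{far}
\widehat T(\bg)=\Lambda(\CC^{\ell_+})\ot T(\bg).
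\end{equation}
Polynomials separate the points $0$ and $-1$. So the operators on $\widehat T$ generate the full Clifford algebra of the first factor, together with the operators of the second. The submodules of any finite direct sum therefore have the form $\Lambda\ot S$, and the operations $gS$ and $Sg$ are respected. Thus $T$ and $\widehat T$ give strictly equivalent categories.

\emph{Step 3. Duality.} Define $A'_\si$ and $\omega_j'$ by exchanging every $a_j$ with $b_j$. Let $[\omega,\omega']$ be the sum of the residues of $\omega\omega'$ at the points $a_i$. For $\omega\in A_\si$ and $\omega'\in A'_\si$ it equals minus the sum at the points $b_i$. If $i\ne j$, then $\omega_i\omega_j'$ has poles of only one kind. Hence
\[
[\omega_i,\omega_j']=\delta_{ij}/(a_i-b_i),
\]
and $A'_\si$ is the dual of $A_\si$. The extended pairing on $A_\si\times A_\tau$ is $G(\omega,\tilde\omega)=[\omega,\tilde\omega/\Phi]$. Its inverse pairing on the duals is $[\Phi\omega',\tilde\omega']$. This is $-G'$, where $G'$ is the extended pairing with $a$ and $b$ exchanged.

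Division by $\Phi$ takes the basis of $A_\tau$ to the basis $\omega'$ for the order opposite to $\tau$. Interchanging two adjacent factors $i<j$ changes the basis $\omega'$ by a matrix with determinant $(a_j-b_i)/(b_j-a_i)$. For two entries let $\theta_{pq}$ be the product of these ratios over the factors $j$ of $p$ and $i$ of $q$. Then, up to units attached to single entries,
\[
\det G=\prod_{q\prec p}\theta_{pq}\prod_{p,q\text{ incomparable}}(-1)^{n_pn_q}.
\]

Let $*:\Lambda(A_\si)\to\Lambda(A'_\si)$ be contraction with the top exterior product of the dual basis, taken with the upper entries first. Multiply it by $\prod(-1)^{(|p|+n_p)n_q}$ over the pairs with $p$ above $q$. Jacobi's identity for complementary minors shows that $*$ takes the extended pairing, up to a rescaling, to the extended pairing for
\begin{equation}\label{newdatum}
|p|'=|p|+n_p,\qquad\vp'_{pq}=\vp_{pq}\theta_{pq},\qquad\vp'_{kp}=\vp_{kp}^{-1},
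\end{equation}
with $k$ still odd. For the signs, note that an incomparable pair receives the exponent
\[
|p||q|+n_pn_q+|p|'n_q+|q|'n_p\equiv|p|'|q|'\pmod 2 .
\]

The ratio $(a_j-b_i)/(b_j-a_i)$ has a simple zero at $z_p=z_q$ if $a_j=z_p$ and $b_i=z_q$. It has a simple pole there if $b_j=z_p$ and $a_i=z_q$. In all other cases it is a unit, with value $-1$ at the origin for factors of the same kind. So the orders in \eqref{newdatum} are those of $Q'$ and \eqref{gprime}, and the condition on $\vp'_{vv}(0,0)$ holds.

We check multiplicativity. Formula \eqref{gprime}, with the $\ell_\pm$ of Step 1, defines an isomorphism $\mu:\ga s^{\ell_-}\mapsto\ga's^{\ell_+}$ of the extended groups. The new weight of an entry other than $k$ or $s$ is the image of the old one. The new weight of $k$ is $y_k'=\mu(y_k)^{-1}$, and that of $s$ is $\mu(s)y_k'$. For $q\ne s$, both $n_q$ and $\theta_{vq}(z,0)$ are homomorphic in $\ell_\pm$. For $q=s$ they differ from these expressions by $-1$ and by the factor $b/a=\vp'_{vk}(z,0)$, where $(a,b)$ is the factor of a neighbour $v$. This is the correction required by the extra $y'_k$. So \eqref{newdatum} is a datum.

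Take the string consisting of the single label $g$ and fix the numbers of all vertices other than $k$. Let $P(y)$ and $P'(y)$ be the generating polynomials of the dimensions in the number of vertices $k$. Then \eqref{far} and the map $*$ give
\begin{equation}\label{poly}
P(y)=y^{\ell_+}(1+y)^{\ell_--\ell_+}P'(y^{-1}).
\end{equation}
By \eqref{exch}, we have $y'_k=y_k^{-1}$, and the new weight of the fixed entries is $y_k^{\ell_+}(1+y_k)^{\ell_--\ell_+}$ times the old one. This proves (i).

\emph{Step 4. The operators.} We show that, under $*$, each new operator is expressed through the old ones by a formula independent of the string.

A vector of weight $\ga$ acquires the weight $\mu(\ga)(y_k')^{\ell_-+\ell_+}$, so the weight projections agree. The power sums at $v\ne k$ agree as well. The new $f_k(h)$ is contraction with the principal part of $h/\Phi$. If $\tilde h$ is the polynomial part of $h/\Phi$, this is contraction with $-G(\cdot,\tilde h\Phi)$. It is thus the adjoint of the old $-f_k(\tilde h)$, and the coefficients of $\tilde h$ are Cartan operators.

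The transpose of multiplication by $u$ on $A'_\si$ is $\omega\mapsto u\omega-[\omega,1](\Phi-1)$. It follows that a new power sum at $k$ is a Cartan operator plus a sum of products of operators $f_k$ with their adjoints, with Cartan coefficients.

Finally, putting $p\ne k$ on top in the new sense means putting it on top in the old sense and multiplying by its $n_p$ basis vectors $\omega_j$, up to a sign depending only on $p$. Each of these vectors is a polynomial combination of the products $\Phi$ before and after adding $p$. So the new operation is obtained from the old one by applying operators $f_k$ before and after it.

These statements are symmetric in $Q$ and $Q'$, and in $M$ and $M^\vee$. The operator algebras therefore coincide, and so do the operations $gS$ and $Sg$. We obtain a strict equivalence of the categories with the extra label $s$.

\emph{Step 5. Removing $s$.} By Lemma~\ref{l:unit}, we may now use on each side the datum pulled back from the group of monomials. In it $s$ is even and all its functions equal $1$. Then $s$ can be deleted from \eqref{pair}: among the vertices whose only preceding labels are copies of $s$, the lowest has zero integral.

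Let $\deg$ be the exponent of $s$ with respect to the lifted basis of $\widehat\Ga$. It vanishes on the vertices. The category with $s$ is a direct sum over $e\in\ZZ$. Its $e$-th summand is the part of $\Tc$ generated by the strings of degree at most $e$, padded to degree $e$ with copies of $s$. Pad all strings on the left. Compatibility with $S\mapsto sS$ shows that the resulting equivalences agree for different $e$. They define an equivalence $F:\Tc\to\Tc'$ with $F(Sg)=F(S)g$.

The diagonal in $T(gs)\oplus T(sg)$ is sent to the graph of a nonzero scalar. Multiplying this diagonal by labels on both sides, we see that moving $s$ to the right past $g$ always multiplies the identification by one and the same scalar $\lambda_g$. Therefore
\[
gF(S)=\operatorname{diag}\big(\lambda_g^{-\deg\bg_i}\big)F(gS).
\]
Comparing $sS$ with $Ss$ shows that $F(S)$ is stable under $\operatorname{diag}(\lambda_{\bg_i})$, where $\lambda_\bg=\prod_j\lambda_{g_j}$. Multiply the identification $FT(\bg)\cong T'(\bg)$ by $\prod_{i<j}\lambda_{g_i}^{-\deg g_j}$. This gives compatibility on the left, and the stability just noted preserves compatibility on the right. This proves (ii).

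Entries in $\Ga_0$ have $n_p=0$ and degree $0$. Each step is the identity on them, which proves (iii).
\end{proof}

\begin{cor}\label{c:test}
If $\chi_Q(g)$ is finite and $x'_k\,\chi_Q(g)$ has the form $\chi_Q(\tilde g)$, then $x_k$ has no positive exponent in $\chi_Q(g)$.
\end{cor}

\begin{proof}
We use this only for quivers of words, where the $y_v$ are independent. Comparing highest monomials then gives $x'_k\chi_{Q'}(g')=\chi_{Q'}(x'_kg')$. Replacing $g'$ by $x_k'g'$ inserts in \eqref{pair} the product of the variables at $k$. This product acts nilpotently, so it lowers the rank of every nonzero weight space containing $k$. Hence all the polynomials $P'$ are constant. By \eqref{poly}, we have $\ell_+-\ell_-\leqslant0$ whenever $P\ne0$.
\end{proof}

\section{The tensor functor}\label{s:fun}

Label the horizontal, vertical and diagonal edges of $\ZZ^2$, in the directions $(1,0)$, $(0,1)$ and $(1,1)$, by the words $B^\ka$, $U$ and $C^{n-1}$. A \emph{path} is a bi-infinite directed path which follows the main diagonal outside a finite part. It spells an infinite word. Fix sequences of moves from $C^{n-1}$ to the other two words in \eqref{three}. They allow us to push a path across a triangle.

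Let $L$ be an irreducible object of $\Cc(\oa_{2n})$. Its exponents $c_p$ and the variables $Y_p$ are defined on the main diagonal. Extend them to all edges by (W3), one triangle at a time, moving away from the diagonal. By Proposition~\ref{p:mut}(i), on every path $\chi(L)$ equals the character of $\prod Y_p^{c_p}$. Conversely, every finite character of a balanced monomial on a path arises from a unique $L$.

Let $\pi_N$ be the path which leaves the diagonal along
\[
(-N,-N)\to(-N,0)\to(N,0)\to(N,N).
\]
Its horizontal part is a segment of $B^\infty$. The moves from $\pi_N$ to $\pi_{N+1}$ do not touch this segment.

Call a monomial $g$ on $Q(B^\infty)$ \emph{good} if it is balanced and its character is finite. By Lemma~\ref{l:local}(i), it has the same character on $\pi_N$ for all large $N$. So it determines an irreducible object $L^g$ of $\Cc(\oa_{2n})$, independent of $N$. The highest monomial of $L^g$ has the same value of $\wt$ as $g$.

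\begin{lem}\label{l:row}
A monomial with finite character has nonnegative degree on each row. In particular, for $\g$ in \eqref{two}, the highest weights of the irreducible objects of $\Cc(\g)$ are good.
\end{lem}

\begin{proof}
The restriction to a row has a finite character, and a row is the quiver of $\Y(\mathfrak{sl}_2)$. If the degree is negative, make it zero by multiplying by a positive power of a variable far to the left. The character stays finite by Lemma~\ref{l:local}(i). By Drinfeld's classification the new monomial is $\prod Y_p^{c_p}$ with $c_p\geqslant0$. The leftmost variable of such a monomial has a negative exponent, a contradiction. The last assertion follows because the total degree of a highest weight is zero.
\end{proof}

\begin{thm}\label{t:fun}
For $\g$ in \eqref{two}, there is an exact fully faithful tensor functor $F:\Cc(\g)\to\Cc(\oa_{2n})$ with $FL(g)=L^g$. Its image is the category generated by these modules $L^g$.
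\end{thm}

\begin{proof}
Let $\Ga_N$ be generated by the $Y_p$ on the horizontal part of $\pi_N$. By (W2), for $N\geqslant1$ we can choose a datum on $Q(\pi_N)$ which agrees with that of $\Y(\g)$ on $\Ga_N$. For $N=0$ take the datum of $\Y(\oa_{2n})$. Let $\Tc_N$ be the category whose labels are all balanced monomials with finite character. Then $\Tc_0=\Cc(\oa_{2n})$. Proposition~\ref{p:mut} gives strict equivalences $\Tc_N\simeq\Tc_{N+1}$ which are the identity on stacks with entries in $\Ga_N$.

Take finitely many irreducible objects of $\Cc(\g)$. The formula for $\Delta H$ shows that $q$-characters are multiplicative. So all tensor products of these objects are supported in one finite set of vertices. By Proposition~\ref{p:real} and Lemma~\ref{l:local}(i), the category which they generate is a full subcategory of $\Tc_N$ for large $N$, closed under subquotients. The resulting functors to $\Tc_0$ are compatible. They define an exact fully faithful functor $F$, with identifications on tensor products of irreducible modules, such that
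\[
F(L\ot S)=FL\ot FS\qquad\text{and}\qquad F(S\ot L)=FS\ot FL
\]
for irreducible $L$ and submodules $S$ of finite direct sums of such products.

It remains to define the tensor structure. Let $T$ and $T'$ be such direct sums. Concatenation of strings identifies $F(T\ot T')$ with $FT\ot FT'$. For submodules we have $S\ot S'=(S\ot T')\cap(T\ot S')$, so $F(S\ot S')=FS\ot FS'$. We thus get isomorphisms $F(X\ot X')\cong FX\ot FX'$ for all subquotients. Applying the same equality to graphs of morphisms shows that these isomorphisms are natural and independent of the presentations. They are associative because concatenation is associative. The empty string gives the unit.
\end{proof}

\begin{example}
For $\osp_{6|2}$ we have $B=1231$, $U=23$ and $BU=C^2$. The $8$-dimensional vector representation is sent to the $20$-dimensional Kirillov--Reshetikhin module of $\Y(\oa_6)$ with highest weight $2\ve_1$. So $F$ is not induced by a homomorphism of algebras.
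\end{example}

\section{The image of the functor}\label{s:im}

We say that $L$ \emph{vanishes before} a lattice point if its exponents vanish on the part of a path before that point. Moves take zero exponents to zero exponents, so this does not depend on the path. Vanishing \emph{after} a point is defined in the same way.

\begin{lem}\label{l:window}
If $L$ vanishes before $P+(1,1)$, then on any path through $P$ the character $\chi(L)$ involves no letters before $P$. If $L$ vanishes after $P$, it involves no letters after $P$.
\end{lem}

\begin{proof}
By (W3), neither conclusion depends on the path through $P$. On the main diagonal $\chi(L)$ involves finitely many letters. So for large $t$ it involves only letters between $P-(t,t)$ and $P+(t,t)$. Choose a path containing a longer diagonal segment through these points. By (W1) and Lemma~\ref{l:local}(i), on this path $\chi(L)$ is the $q$-character of an irreducible $\Y(\oa_{2n})$-module. Now apply (F1).
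\end{proof}

The roots of the vertical letters lie in $R$, and those of the horizontal letters do not. Suppose that the exponents on one of the words \eqref{three} are supported on letters with roots in $R$. Then the same holds on the other two words. Indeed, $\wt$ is preserved, and a sum of positive roots lies in the span of the parabolic subsystem $R$ only if every summand does. Consequently,
\begin{equation}\label{vert}
\begin{gathered}
\text{if the exponents of $L$ on one path are supported on letters with roots in $R$,}\\
\text{then the same holds on all edges.}
\end{gathered}
\end{equation}

\begin{prop}\label{p:one}
Let $g$ be good and let $V_p$ be an $R$-module in period $t$. Then $\dd(L^g,V_p)=0$ if $t\ne0$, and $\dd(L^g,V_p)=-(\wt g,\be_p)$ if $t=0$.
\end{prop}

\begin{proof}
By \eqref{vert}, the module $V_p$ has zero exponents on all horizontal edges. It vanishes before $(t,t)$ and after $(t+1,t+1)$. Hence it vanishes before every point of height $t$ and after every point of height $t+1$. On $\pi_N$ its exponents are therefore supported on the vertical edge between these heights.

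Let $t\ne0$ and let $N$ be large. Then the preceding edge of $\pi_N$ is also vertical. By (F1) for $U^\infty$ and Lemma~\ref{l:local}(i), the character of $V_p$ involves only these two edges. The character of $L^g$ involves only a fixed central segment. Lemma~\ref{l:local}(ii) shows that their product is an irreducible character, so $\dd(L^g,V_p)=0$. The case $t=0$ now follows from \eqref{alt}.
\end{proof}

The positive roots of $R$ include $\ve_j\pm\ve_n$ for $\ka<j<n$. Since $\dd\geqslant0$, every good monomial satisfies
\begin{equation}\label{ineq}
(\wt g,\ve_j)\leqslant-|(\wt g,\ve_n)|,\qquad\ka<j<n .
\end{equation}

\begin{prop}\label{p:two}
If $L$ satisfies \eqref{comm}, then $L=L^g$ for a good monomial $g$.
\end{prop}

\begin{proof}
We begin with an observation. Suppose that moves inside a vertical segment of a path produce two consecutive equal letters, and let $k$ be the chamber between them. Its only arrows are those of its row. So $x_k'=Y_q^{-1}+Y_{q+1}$, where $q,q+1$ are the two positions. By Proposition~\ref{p:mut}(i), both $x'_k$ and its square are irreducible characters. Let $N$ be the module with character $x_k'$.

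After the moves are undone, the exponents of $N$ are supported on the vertical segment. By \eqref{vert}, $N$ is a subquotient of a product of $R$-modules. Hence $L\ot N$ is irreducible by \eqref{commR} and (F2). Corollary~\ref{c:test} shows that $x_k$ has no positive exponent in $\chi(L)$.

Choose $t\geqslant1$ such that $L$ vanishes before $(-t,-t)$ and after $(t,t)$. In the braid monoid of $R$ the element $U^2$ is central, and it is divisible on both sides by $jj$ for every node $j$ of $R$.

Suppose that $L$ has a nonzero exponent on the vertical line through $(-t,0)$. Let $p$ be the first such letter and $j$ its node. Take a path running along this line from far below $p$. By moves before $p$ we can arrange that $p$ is preceded by $jj$, with zero exponents. Let $k\to k^+$ be the two chambers formed by these three letters, and let $\ga$ be the highest monomial of $L$. Then $\ga_k=0$ and $\ga_{k^+}=-c_p<0$. By \eqref{pair}, the monomial $\ga y_{k^+}$ occurs in $\chi(L)$. It contains $x_k$ with exponent $1$, contrary to the observation.

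Suppose next that $L$ has a nonzero exponent on the vertical line through $(t,0)$, and let $p$ be the last such letter. By moves after $p$ we can arrange that the next letter is equal to it. The chamber between them has exponent $c_p>0$ in the highest monomial, again a contradiction.

Thus $L$ vanishes before $(-t,1)$ and after $(t,0)$. By Lemma~\ref{l:window}, on $\pi_N$ with $N$ large its character involves only the letters between $(-t-1,0)$ and $(t,0)$. By (W1) and Lemma~\ref{l:local}(i), its highest monomial $g$ has the same character on $Q(B^\infty)$. So $g$ is good and $L=L^g$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $m\geqslant1$, the range of $j$ in \eqref{ineq} is nonempty. By Lemmas~\ref{l:quiver} and~\ref{l:row} and by \eqref{ineq}, the irreducible objects of $\Cc(\g)$ correspond, for either superalgebra, to the good monomials $g$ with $\wt g$ orthogonal to $R$. By Proposition~\ref{p:one} and \eqref{commR}, this orthogonality holds exactly when $L^g$ satisfies \eqref{comm}. By Proposition~\ref{p:two}, every module satisfying \eqref{comm} arises in this way. So both functors of Theorem~\ref{t:fun} have the image $\Zc_{n,m}$, with the stated irreducible objects.

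The two modules which correspond to the same $g$ have the same character on $Q(B^\infty)$, and hence the same dimension. The composite equivalence is exact, so it preserves all dimensions.
\end{proof}

\begin{cor}\label{c:all}
Let $\g$ be one of the superalgebras \eqref{two}. Every finite-dimensional irreducible $\Y(\g)$-module is, up to parity, a tensor product of shifts of integral modules. A tensor product of finite-dimensional irreducible modules is irreducible if and only if the product of every two of its factors is irreducible.
\end{cor}

\begin{proof}
Split the highest weight over the components of the quiver. Each part has a finite character. The total degree is zero, so each part is good by Lemma~\ref{l:row}. For $\ka<j<n$, the numbers $(\wt g,\ve_j)$ of the parts have sum zero by the proof of Lemma~\ref{l:quiver}. By \eqref{ineq} they all vanish, and so do the numbers $(\wt g,\ve_n)$. Thus each part is the highest weight of a shifted integral module. Lemma~\ref{l:local}(ii) gives the factorization. It also reduces the last assertion to integral modules. For these it follows from the Main Theorem and Hernandez's theorem \cite{H}, which is the same assertion for simple Lie algebras.
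\end{proof}

\end{document}
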